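\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title{\bf Sharp Conditions for Finitely Many Trades\\ under Concave Price Impact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study utility maximization when the cost $c(h)$ of trading $h$ shares is concave on each side of the origin. Ma, Song, Xu and Zhang showed that, for costs of the type $|h|^\alpha$ with $0<\alpha<1$, there is an optimal strategy with a finite expected number of trades. We find the exact thresholds. An optimal strategy with finitely many trades exists in all models of our class if and only if $c(h)/|h|\to\infty$ as $h\to0$. The expected number of trades is uniformly bounded if and only if $\liminf_{h\to0}[2c(h)-c(2h)]/|h|>0$, and then an exponential moment is bounded too. For smooth utilities and regular costs the threshold is one of curvature, and Lipschitz costs such as $\log(1+|h|)$ already suffice. We allow several assets, non-Markovian prices, and exponential or nonconcave utilities.
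\end{abstract}

\section{Introduction}

The cost of very small orders largely decides what an optimal trading strategy looks like. Proportional costs lead to singular control, with infinitely many small adjustments \cite{DN}. A fixed cost leads to impulse control, for which existence is known also without the Markov property \cite{DHH}. Ma, Song, Xu and Zhang \cite{MSXZ}, motivated by the evidence surveyed in \cite{BFL}, considered the intermediate case of a concave cost with no fixed part. Their model has one Markov diffusion and a concave utility whose slope is bounded above and away from zero. They proved that an optimal strategy exists among those with finitely many trades, and that its number of trades is integrable, provided that
\begin{equation}\label{old}
\limsup_{h\to0}\frac{c(\theta h)}{c(h)}<\theta\quad\text{for }\theta=\tfrac32,2,3,
\qquad \limsup_{h\to0}\frac{c(-2h)-c(-h)}{c(h)}<\infty .
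\end{equation}
This forces $c(h)\ge|h|^\alpha$ near $0$ for some $\alpha<1$.

Our aim is to replace \eqref{old} by conditions that are necessary as well as sufficient. There turn out to be three thresholds. Existence for general utilities is equivalent to an infinite slope at the origin. A uniform bound on the expected number of trades, as obtained in \cite{MSXZ}, needs more, and the borderline cost is $|h|\log(1/|h|)$. For smooth utilities the borderline cost is $|h|-h^2$. Thus a cost can be proportional to first order and still produce an impulse control.

We know of no earlier weakening of \eqref{old} for this problem. Concave costs have since been studied in Brownian inventory control with an average cost criterion \cite{YCW}, and in arbitrage theory in discrete time \cite{RS}. The closest analogue of our result for Lipschitz costs is deterministic. Giga et al.\ \cite{GKKOS} bound the number of jumps in one-dimensional denoising when the jump penalty satisfies $c(a)+c(b)-c(a+b)\ge\kappa ab$. Earlier, Nikolova \cite{Nik} used optimality conditions to exclude small jumps in discrete nonconvex regularization.

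From \cite{MSXZ} we take the approximation by problems with at most $n$ trades, and the ideas of shifting a position and of postponing a small trade. We replace dynamic programming by the randomization and extreme point method of optimal stopping \cite{BC,EMS}. Unbounded marginal utilities are handled by Gehring's argument \cite{Geh}. For smooth utilities we use a shadow price, in the spirit of \cite{CK}. The first-order condition says that its increments between trades have mean zero. The second-order condition bounds their variances from below, and this limits the number of trades.

Section 2 contains the model and the main results. Sections 3 and 4 treat the approximating problems and their optimal strategies. Section 5 proves that our conditions are sufficient, and Section 6 that they are sharp. Three technical proofs are deferred to Section 7.

\section{Problem Formulation}

\subsection{The model}
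Let $(\Omega,\cF_T,P;\{\cF_t\}_{t\le T})$ satisfy the usual conditions. The interest rate is zero, and there are $d$ stocks with prices
\[
X^j_t=X^j_0+\int_0^tb^j_s\,ds+\mathcal M^j_t ,
\]
where $b^j$ is progressively measurable and $\mathcal M^j$ is a continuous martingale starting at $0$. Positions are limited to $[-M,M]^d$. A trade $h\in[-2M,2M]^d$ costs $\mathbf c(h):=\sum_jc_j(h^j)$.

\subsection{The optimization problem}
\begin{defn}
The set $\cZ$ of admissible strategies consists of the adapted, right-continuous, piecewise constant processes $Z$ with values in $[-M,M]^d$, finitely many jumps a.s., and $Z_T=0$.
\end{defn}

Fix an initial wealth $Y_{0-}=y\in\mathbb R$ and position $Z_{0-}=z\in[-M,M]^d$. Let $N(Z)$ be the number of $t\in[0,T]$ with $Z_t\ne Z_{t-}$, and define
\begin{equation}\label{V}
Y_t:=y+\int_0^tZ_s\cdot dX_s-\sum_{0\le s\le t}\mathbf c(Z_s-Z_{s-}),\qquad
J(Z):=E\,U(Y_T),\qquad V:=\sup_{Z\in\cZ}J(Z).
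\end{equation}
An \emph{optimal strategy} always means a maximizer in $\cZ$. A \emph{model} is a choice of the filtered space, $X$, $U$, $y$ and $z$.

\subsection{Technical assumptions}
Fix $K\ge3$. The following assumptions are in force throughout.
\begin{itemize}
\item[\bf(H1)] $|b^j|\le K$ and $d\langle\mathcal M^j\rangle_t\le K^2dt$.
\item[\bf(H2)] $U:\mathbb R\to\mathbb R$ is locally Lipschitz, and a Borel version $U'>0$ of its derivative satisfies
\[
K^{-1}\le U'(w)/U'(w')\le Ke^{K(w'-w)}\qquad\text{for }w\le w'.
\]
\item[\bf(H3)] Each $c=c_j$ vanishes at $0$ and is positive elsewhere. It is nonincreasing on $[-2M,0]$, nondecreasing on $[0,2M]$, and subadditive on $[-2M,2M]$. For some $\e_0\in(0,M/2]$ and $L_0$, it is concave on $[-2\e_0,0]$ and on $[0,2\e_0]$, and $L_0$-Lipschitz on $[-2M,-\e_0]$ and on $[\e_0,2M]$.
\end{itemize}
Call $c$ \emph{regular} if it is continuous, is $C^2$ on $[-2M,2M]\setminus\{0\}$, and the limits
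\[
\kappa_\pm:=\lim_{h\to0\pm}\frac{-c''(h)}{c'(h)^2}\in[0,\infty]
\]
exist. Our three replacements for \eqref{old} are the following.
\begin{itemize}
\item[\bf(H4a)] $\lim_{h\to0}c(h)/|h|=\infty$.
\item[\bf(H4b)] $\liminf_{h\to0}[2c(h)-c(2h)]/|h|>0$.
\item[\bf(H4c)] $c$ is regular, $\kappa_+>0$ and $\kappa_->0$.
\end{itemize}

A trade $h\ne0$ in one stock is \emph{small} if $|h|\le\e_0$, and \emph{large} otherwise. The marginal cost of a small trade is
\[
m(h):=\lim_{\e\downarrow0}\,[c(h+\e\operatorname{sgn}h)-c(h)]/\e\in[0,c(h)/|h|].
\]
By concavity, shrinking a small trade by $\e\le|h|$ saves at least $\e m(h)$, and enlarging it by $\e\le\e_0$ costs at most $\e m(h)$. In particular, $\psi(h):=c(h)-|h|m(h)$ satisfies $\psi(h)\le2c(h)-c(2h)\le\psi(2h)$ near $0$. Hence
\begin{equation}\label{psi}
\text{(H4b)}\iff\liminf_{h\to0}\psi(h)/|h|>0 .
\end{equation}
Under (H4b), halving a sufficiently small $h$ raises $c(h)/|h|$ by at least a fixed amount. So (H4b) implies (H4a).

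If $c$ is regular and $c'$ is unbounded on one side, then $\kappa_\pm=\infty$ on that side. Otherwise $1/|c'(h)|=O(|h|)$, and $c'$ would not be integrable. Consequently $\kappa_\pm=0$ implies $c''(0\pm)=0$.

\subsection{Main results}
\begin{thm}\label{main}
{\rm(i)} If every $c_j$ satisfies {\rm(H4a)}, then an optimal strategy exists.

{\rm(ii)} If every $c_j$ satisfies {\rm(H4b)}, then an optimal strategy exists, and every optimal strategy $Z^*$ satisfies
\begin{equation}\label{expN}
E\,e^{\lambda N(Z^*)}\le C,
\end{equation}
where $\lambda>0$ and $C$ depend only on $T,M,K,d$ and the costs.

{\rm(iii)} If $U\in C^2$ and $U''\ge-KU'$, the conclusion of {\rm(ii)} holds whenever each $c_j$ satisfies {\rm(H4b)} or {\rm(H4c)}.
\end{thm}

\begin{thm}\label{sharp}
Let $d=1$.

{\rm(i)} If {\rm(H4a)} fails, there is a model without an optimal strategy in which $U$ is concave and $C^1$, with $1\le U'\le3$.

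{\rm(ii)} If {\rm(H4b)} fails, then for every $n$ there is a model, with a utility of the same kind, in which no strategy with $EN(Z)\le n$ is optimal.

{\rm(iii)} Suppose that $c$ is continuous and that, on one side of the origin, it is $C^2$ near $0$ with $c''(h)\to0$. Then there is a model without an optimal strategy in which $U(w)=-e^{-w}$ and $dX_t=b(t)dt+\sigma(t)dW_t$, with $W$ a Brownian motion and $b,\sigma$ deterministic. Moreover, for any $U$ that is $C^2$ near $y$ with $U''(y)<0$, one can choose $X$ and $z$ so that no optimal strategy exists.

{\rm(iv)} For $T=2$, $M=1$ and $K=5$, there are a cost satisfying {\rm(H4a)} and a model in which every optimal strategy has $EN(Z^*)=\infty$.
\end{thm}

Thus (H4a) is equivalent to existence in all models, and (H4b) to existence with a uniform bound on $EN(Z^*)$. For regular costs and the utilities of Theorem \ref{main}(iii), both properties are equivalent to (H4c).

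For example, a cost equal to $|h|\log(1/|h|)$ near $0$ satisfies (H4b). A regular cost equal to $|h|\log\log(1/|h|)$ near $0$ satisfies (H4a) and (H4c), but not (H4b). A regular cost equal to $|h|-|h|^\alpha$ near $0$, with $\alpha>1$, satisfies (H4c) exactly when $\alpha\le2$.

\begin{rem}
The hypotheses of \cite{MSXZ} in the concave case imply (H1)--(H3), and the single condition in \eqref{old} with $\theta=2$ implies (H4b). Their alternative hypothesis of a fixed cost does not require concavity. That case follows, together with \eqref{expN}, from Proposition \ref{compact} and Lemma \ref{moments} below, which use only that the costs are nonnegative, bounded, subadditive and lower semicontinuous. Assumption (H2) also admits utilities satisfying the Inada conditions, such as sums of exponential utilities.
\end{rem}

\begin{rem}
Necessity is asserted within the class (H1)--(H3). Except for the exponential example in Theorem \ref{sharp}(iii), our counterexamples have a random drift and no martingale part. We do not determine the thresholds within the smaller Markovian class of \cite{MSXZ}. For smooth utilities, the classification covers regular costs only.
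\end{rem}

\section{The Approximating Problems}

We write $E_\tau$ and $P_\tau$ for conditioning on $\cF_\tau$, and $\bar c:=\sup\mathbf c$. Constants $C$ depend only on $T,M,K,d$ and the costs. Let $\tau\le\rho\le T$ be stopping times and $I=\int_\tau^\rho H\cdot dX$, where $|H^j|\le\e\le2M$ and $\e$ is $\cF_\tau$-measurable. By (H1) and the usual martingale inequalities,
\begin{equation}\label{int}
E_\tau e^{a|I|}\le C_a\quad(a>0),\qquad E_\tau|I|^r\le C_r\,\e^rE_\tau[\rho-\tau]\quad(r\ge2).
\end{equation}
Since $U^+$ grows at most linearly, $U(Y_T)^+$ is bounded in $L^2$ uniformly over $\cZ$. So $J(Z)\in[-\infty,\infty)$ is well defined, and $V$ is finite.

We also use the energy inequality \cite[VI.105--106]{DM}. If $A$ is adapted, right-continuous and nondecreasing, with $A_{0-}=0$, then
\begin{equation}\label{energy}
E_\tau[A_T-A_{\tau-}]\le C\ \text{ for all }\tau\quad\Longrightarrow\quad
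E_\tau\exp\frac{A_T-A_{\tau-}}{2C}\le2\ \text{ for all }\tau .
\end{equation}

Let $\cZ^n$ be the set of $Z\in\cZ$ with at most $n$ jumps in $[0,T)$, and let $V^n:=\sup_{\cZ^n}J$.

\begin{lem}\label{trunc}
Let $Z\in\cZ$, and let $\rho_n\le T$ be stopping times with $P(\rho_n<T)\to0$. Then $\liminf_nJ(Z\one_{[0,\rho_n)})\ge J(Z)$. In particular, $V^n\uparrow V$.
\end{lem}

\begin{proof}
We may assume that $U(Y_T)$ is integrable. The terminal wealth $Y^n$ of $Z\one_{[0,\rho_n)}$ is $\cF_{\rho_n}$-measurable and equals $Y_T$ on $\{\rho_n=T\}$. Subadditivity gives $Y_T\le Y^n+\int_{\rho_n}^TZ\cdot dX$. Hence $P_{\rho_n}(Y_T\le Y^n+C)\ge\frac12$, and
\[
U(Y^n+C)^-\le2E_{\rho_n}U(Y_T)^- .
\]
By (H2), $U(w)^-$ is bounded by a multiple of $1+U(w+C)^-$. So the variables $U(Y^n)^-$ are uniformly integrable, and Fatou's lemma applies. For the last claim, let $\rho_n$ be the $n$-th jump time of $Z$, or $T$ if there is none.
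\end{proof}

The next result, proved in Section 7, reduces existence to an estimate on the number of trades.

\begin{prop}\label{compact}
{\rm(i)} Each $V^n$ is attained by some $Z^n\in\cZ^n$.

{\rm(ii)} If \eqref{V} has a maximizing sequence along which $N$ is bounded in probability, then an optimal strategy exists.
\end{prop}

\section{The Approximating Optimal Strategies}

Call $\tilde Z\in\cZ$ a \emph{variation} of $Z$ if each of its jump times in $[0,T)$ is a jump time of $Z$. Call $Z$ \emph{locally optimal} if $J(\tilde Z)\le J(Z)$ for all its variations. The maximizers $Z^n$ are locally optimal, and so is every optimal strategy. In this section and the next, $Z$ is locally optimal.

Holding $z$ until $T$ is a variation, so $U(Y_T)$ is integrable. A variation that agrees with $Z$ before a stopping time $\tau$ can be used on any $\cF_\tau$-measurable event alone. Its wealth $\tilde Y$ therefore satisfies
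\begin{equation}\label{cond}
E_\tau[U(\tilde Y_T)-U(Y_T)]\le0 .
\end{equation}
Put $\xi_\tau:=U'(Y_T)/U'(Y_\tau)$, and let $\Gamma_\tau$ be the cost paid by $Z$ in $[\tau,T]$. The following lemma is proved in Section 7.

\begin{lem}\label{moments}
There are constants $C$ and $q\ge2$ such that, for all stopping times $\tau\le T$,
\[
E_\tau e^{\Gamma_\tau/C}\le2,\qquad E_\tau\xi_\tau^{-1}\le C,\qquad E_\tau\xi_\tau^{q/(q-1)}\le C .
\]
In particular, $1/C\le E_\tau\xi_\tau\le C$.
\end{lem}

Set $\nu:=1/(3q)$. The next lemma bounds the costs that a variation can save.

\begin{lem}\label{compare}
Let $\tilde Z$ be a variation with $|\tilde Z^j-Z^j|\le\e\one_{[\tau,\rho)}$ for all $j$, where $\e\le2M$ is $\cF_\tau$-measurable. Suppose that its total cost exceeds that of $Z$ by at most $D-G$, where $0\le G\le2\bar c$, $D\ge0$ and $E_\tau e^{3qKD}\le C$. Then
\[
E_\tau[\xi_\tau G]\le CE_\tau[\xi_\tau De^{KD}]+C\e\,(E_\tau[\rho-\tau])^\nu .
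\]
\end{lem}

\begin{proof}
Let $I=\int(\tilde Z-Z)\cdot dX$. Add $G$, $-D$ and $I$ to $Y_T$ in turn. By (H2),
\[
\frac{U(\tilde Y_T)-U(Y_T)}{U'(Y_T)}\ge K^{-1}e^{-2K\bar c}G-KDe^{KD}-K|I|e^{K(D+|I|)} .
\]
Multiply by $\xi_\tau$ and use \eqref{cond}. The last term is estimated by H\"older's inequality with exponents $q/(q-1),3q,3q,3q$, Lemma \ref{moments} and \eqref{int}.
\end{proof}

From now on we fix one stock, vary only that coordinate, and omit its index. Let $\tau_i$, $h_i\ne0$ and $z_i$ be the time of its $i$-th trade, the signed size, and the resulting position, with $z_0=z$. After the last trade put $\tau_i=T$ and $h_i=z_i=0$. Write $E_i=E_{\tau_i}$ and $\xi_i=\xi_{\tau_i}$. Statements about trade $i$ hold a.s.\ on the $\cF_{\tau_i}$-measurable event described by their hypotheses. Note that $z_i\ne0$ implies $h_{i+1}\ne0$.

We shall often replace $Z$ by $\Phi(Z)$, with $\Phi$ nondecreasing and $1$-Lipschitz. This neither reverses nor enlarges a trade between two transformed positions, and so does not raise its cost.

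\begin{lem}\label{round}
Suppose that $0<h_i\le\e_0$ and $z_i>0$. Let $a\in[z_{i-1}^+,z_i)$ be $\cF_{\tau_i}$-measurable, and let $\rho:=\inf\{t\ge\tau_i:Z_t\le a\}$. Then
\[
m(h_i)\le C\,(E_i[\rho-\tau_i])^\nu .
\]
The symmetric statement holds for sales. In particular, there is a constant $C_1$ such that $m(h_i)\le C_1$ for every small trade with $h_iz_i>0$.
\end{lem}

\begin{proof}
Let $\e=z_i-a$ and $\Phi(x)=x-\min\{(x-a)^+,\e\}$. Replace $Z$ by $\Phi(Z)$ on $[\tau_i,\rho)$. Trade $i$ shrinks by $\e$. Since $\Phi(Z_\rho)=Z_\rho$, no other trade becomes dearer. Apply Lemma \ref{compare} with $G=\e m(h_i)$ and $D=0$.
\end{proof}

\begin{lem}\label{scale}
Every small trade satisfies $|z_{i-1}|\,m(h_i)\le C$.
\end{lem}

\begin{proof}
By Lemma \ref{round} we may assume $h_iz_i\le0$, so that $|z_{i-1}|=|z_i|+|h_i|$. As $|h_i|m(h_i)\le\bar c$, it suffices to bound $|z_i|m(h_i)$ when $z_i\ne0$. Let $\alpha=\min\{|h_i|/|z_i|,\alpha_0\}$, where $\alpha_0\le1$ is a positive constant. From $\tau_i$ on, replace $Z$ by the projection of $(1+\alpha)Z$ onto $[-M,M]$.

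Trade $i$ shrinks by $\alpha|z_i|$. No later trade is reversed, and each grows by a factor of at most $1+\alpha$. Its cost then grows by a factor of at most $1+C\alpha$, by concavity if it is small and by the Lipschitz condition if it is large. If $\alpha_0$ is small enough, Lemma \ref{moments} allows us to apply Lemma \ref{compare} with
\[
G=\alpha|z_i|m(h_i),\qquad D=C\alpha\Gamma_{\tau_i},\qquad \e=\alpha M .
\]
By H\"older's inequality the resulting bound is $\alpha|z_i|m(h_i)\le C\alpha$.
\end{proof}

\section{The Optimal Strategy $Z^*$}

Let $N_\tau$ be the number of trades of the fixed stock in $[\tau,T]$. Given $\eta>0$, call a trade \emph{cheap} if it costs less than $\eta$. For small $\eta$, a cheap trade is small and lies on a side where $c$ is continuous at $0$. Under (H4a), $m(h)\to\infty$ as $h\to0$ on such a side. Hence
\[
m_\eta:=\inf\{m(h):0<c(h)<\eta\}\to\infty\qquad\text{as }\eta\downarrow0,
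\]
where $\inf\emptyset=\infty$. Once $m_\eta>C_1$, Lemma \ref{round} gives
\begin{equation}\label{cheap}
h_iz_i\le0\quad\text{for every cheap trade.}
\end{equation}
That is, a cheap trade moves the position towards zero and does not cross it. We write $\Phi_\e(x):=\operatorname{sgn}(x)(|x|-\e)^+$.

\begin{prop}\label{PA}
Under {\rm(H4a)}, $N_0$ is bounded in probability, uniformly over all locally optimal strategies with the given initial position $z$.
\end{prop}

\begin{proof}
Take $\eta$ so small that \eqref{cheap} holds. Let $A$ be the event that some trade after the first is cheap, and let $k\ge2$ be the first such index. Let $0<\e\le|h_1|$ be $\cF_{\tau_1}$-measurable, and put $A_\e=A\cap\{|h_k|\ge\e\}$. Follow $\Phi_\e(Z)$ from $\tau_1$ on, but on $A_\e$ return to $Z$ at time $\tau_k$.

The first trade is enlarged only if $h_1z_1<0$, and then $z\ne0$. By Lemma \ref{scale} and (H3), its extra cost is at most $C_z\e$, where $C_z$ may also depend on $z$. On $A_\e$, trade $k$ shrinks by $\e$, by \eqref{cheap}, and this saves at least $\e m_\eta$. No other trade becomes dearer.

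Apply Lemma \ref{compare}, divide by $\e$, and let $\e\downarrow0$. This gives $E_1[\xi_1\one_A]\le C_z/m_\eta$. By the Cauchy--Schwarz inequality and Lemma \ref{moments}, $P(A)\le C_zm_\eta^{-1/2}$. Outside $A$ we have $N_0\le1+\Gamma_0/\eta$. Therefore
\[
P(N_0>n+1)\le C_zm_\eta^{-1/2}+C/(n\eta).
\]
Let $n\to\infty$, and then $\eta\downarrow0$.
\end{proof}

\begin{prop}\label{PB}
Under {\rm(H4b)}, $Ee^{N_0/C}\le2$.
\end{prop}

\begin{proof}
Let $C_2=\max\{C_1,L_0\}$. By \eqref{psi}, we can fix $\eta,\kappa>0$ such that $m_\eta>3C_2$ and $\psi(h)\ge\kappa|h|$ for cheap $h$. We claim that
\begin{equation}\label{wait}
E_i[\tau_{i+1}-\tau_i]\ge1/C\qquad\text{if trade $i$ is cheap and }z_i\ne0 .
\end{equation}
By \eqref{cheap} and symmetry, assume $h_i<0<z_i$. Put
\[
a=c(h_i)/|h_i|,\qquad p=m(h_i),\qquad\Theta=(E_i[\tau_{i+1}-\tau_i])^\nu,
\]
so that $a\ge p+\kappa>3C_2$. Let $p'=m(h_{i+1})$ if trade $i+1$ is a small sale, and $p'=-C_2$ otherwise.

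\emph{Step 1. Postponing the sale.} Hold $z_{i-1}$ until $\tau_{i+1}$. This saves
\[
G=c(h_i)+c(h_{i+1})-c(h_i+h_{i+1})\ge0 .
\]
If trade $i+1$ is a small sale, then $G\ge|h_i|(a-p')$. If it is a large sale, then $G\ge|h_i|(a-L_0)$. If it is a purchase, then $G\ge\min\{c(h_i),c(h_{i+1})\}=|h_i|a$, because by \eqref{cheap} this purchase is not cheap. As $a>3C_2$, in every case $G\ge\frac12|h_i|(a-p')^+$. Lemma \ref{compare} gives
\begin{equation}\label{post}
E_i[\xi_i(a-p')^+]\le C\Theta .
\end{equation}

\emph{Step 2. Enlarging the sale.} Let $0<\e\le\min\{|h_i|,z_i\}$ and $A_\e=\{|h_{i+1}|\ge\e\}$. Follow $\Phi_\e(Z)$ from $\tau_i$ on, but on $A_\e$ return to $Z$ at $\tau_{i+1}$. Trade $i$ costs at most $\e p$ more. On $A_\e$ the next trade becomes $h_{i+1}+\e$, which saves at least $\e p'$. (For a small purchase this uses Lemma \ref{round}.) Apply Lemma \ref{compare} with
\[
G=\e(p'-p)^+\one_{A_\e},\qquad D=\e(p-p')^++\e p\one_{A_\e^c},
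\]
and with $\rho=\tau_{i+1}$ on $A_\e$ and $\rho=T$ elsewhere. Divide by $\e$ and let $\e\downarrow0$. Since $p\le a$, \eqref{post} yields
\[
E_i[\xi_i(p'-p)^+]\le CE_i[\xi_i(p-p')^+]+C\Theta\le C\Theta .
\]
Now $\kappa\le(a-p')^++(p'-p)^+$, so $\kappa\le C\Theta$. This proves \eqref{wait}.

\emph{Step 3. Counting.} At most $\Gamma_\tau/\eta$ trades in $[\tau,T]$ are not cheap. By \eqref{cheap}, a trade ending at $0$ is either the last one or is followed by one that is not cheap. Summing \eqref{wait} shows that the remaining trades in $[\tau,T]$ have conditional expected number at most $CT$. Hence $E_\tau N_\tau\le C$, and \eqref{energy} applies.
\end{proof}

\begin{prop}\label{PC}
If $U\in C^2$, $U''\ge-KU'$ and {\rm(H4c)} holds, then $Ee^{N_0/C}\le C$.
\end{prop}

\begin{proof}
Decrease $\e_0$ so that, for some $\kappa>0$, all small $h$ satisfy $m(h)\ge\kappa$ and $-c''(h)\ge2\kappa$. Recall that $\kappa_\pm=\infty$ on any side where $c'$ is unbounded. We can thus choose $L$ so that $|c'(h)|>L$ implies that $h$ is small and $-c''(h)\ge24Kc'(h)^2$. Write
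\[
p_i=c'(h_i),\qquad\bar p_i=p_i\one_{\{|p_i|\le L\}},\qquad\hat p_i=p_i-\bar p_i .
\]
Every trade then satisfies
\begin{equation}\label{curv}
-c''(h_i)\ge\kappa+12K\hat p_i^2-C\one_{\{|h_i|>\e_0\}} .
\end{equation}
Let $Q$ be the probability with density proportional to $U'(Y_T)$, so that $E^Q_\tau[\,\cdot\,]=E_\tau[\xi_\tau\,\cdot\,]/E_\tau\xi_\tau$. Call trade $i$ \emph{interior} if it is small and $0<|z_i|<M$. Let $N'_\tau$ count the other trades in $[\tau,T]$.

\emph{Step 1. We show that $E^Q_\tau N'_\tau\le C$.} There are at most $C\Gamma_\tau$ large trades. For a small trade ending at $\pm M$, Lemma \ref{round} with $a\uparrow M$ gives $E_i[\tau_{i+1}-\tau_i]\ge1/C$. For a small trade starting from $0$, the same lemma with $a=0$ gives $E_i[\rho-\tau_i]\ge1/C$. The intervals $[\tau_i,\rho)$ of distinct such trades are disjoint. Finally, every trade ending at $0$, except the last, is followed by one starting from $0$. Hence $E_\tau N'_\tau\le C$. The claim follows from \eqref{energy}, Lemma \ref{moments} and H\"older's inequality.

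\emph{Step 2. First- and second-order conditions.} For an interior trade $i$, put
\[
\Delta X_i=X_{\tau_{i+1}}-X_{\tau_i},\qquad\Delta S_i=\Delta X_i+p_{i+1}-p_i .
\]
Thus $\Delta S_i$ is the increment of the shadow price $X_{\tau_i}+p_i$. We claim that
\begin{equation}\label{second}
E^Q_i\Delta S_i=0,\qquad E^Q_i[-c''(h_i)-c''(h_{i+1})]\le KE^Q_i(\Delta S_i)^2 .
\end{equation}
It suffices to work on the event where $|h_i|$, $|z_i|$ and $M-|z_i|$ are all at least a fixed $\delta>0$. For $0<\e\le\delta/4$, define
\[
H_t:=\one_{\{t\ge\tau_i\}}\Big(\e-\frac12\sum_{k>i,\ \tau_k\le t}|h_k|\Big)^+ .
\]
While $H>0$, the processes $Z$ and $Z\pm H$ stay within $2\e$ of $z_i$. So $H_T=0$, and $Z\pm H$ are variations. They change each trade by at most half its size, and the absolute changes add up to $2\e$.

Every affected trade $k>i$ has $|z_{k-1}|\ge\delta/2$, so $|p_k|\le C/\delta$ by Lemma \ref{scale}. On a side where $c'$ is unbounded, this bounds $|h_k|$ from below in terms of $\delta$. Hence $|c'|\le C_\delta$ between each affected trade and its two modifications. The changes $\Delta Y^\pm$ in terminal wealth therefore satisfy
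\[
|\Delta Y^\pm|\le C_\delta\,\e+\Big|\int H\,dX\Big|,\qquad\Delta Y^++\Delta Y^-\ge-C\e^2,
\]
where the second bound uses $c''\le C$. Once $\e\le|h_{i+1}|/2$, we have $H=\e\one_{[\tau_i,\tau_{i+1})}$. So, almost surely as $\e\downarrow0$,
\[
\Delta Y^\pm/\e\to\pm\Delta S_i,\qquad(\Delta Y^++\Delta Y^-)/\e^2\to-c''(h_i)-c''(h_{i+1}).
\]
The bound $U''\ge-KU'$ gives $U(w+x)-U(w)\ge U'(w)(1-e^{-Kx})/K$ for all $w,x$. By \eqref{cond}, \eqref{int} and Lemma \ref{moments},
\[
E^Q_i\Delta Y^\pm\le\tfrac K2E^Q_i(\Delta Y^\pm)^2+C_\delta\,\e^3,
\]
and all conditional $Q$-moments of $\Delta Y^\pm/\e$ are bounded. Dividing by $\e$ gives the first part of \eqref{second}. Adding the two inequalities, dividing by $\e^2$ and using Fatou's lemma gives the second.

\emph{Step 3. Summation.} Since $\bar p_i\hat p_i=0$ and $|\bar p_i\hat p_{i+1}|\le\hat p_{i+1}^2$,
\[
(\bar p_{i+1}-\bar p_i)^2\le\bar p_{i+1}^2-\bar p_i^2-2\bar p_i\Delta S_i+2\bar p_i\Delta X_i+2\hat p_{i+1}^2 .
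\]
Also $(\Delta S_i)^2\le4[(\Delta X_i)^2+(\bar p_{i+1}-\bar p_i)^2+\hat p_i^2+\hat p_{i+1}^2]$. Insert these bounds and \eqref{curv} into \eqref{second}. The terms in $\hat p$ are conditionally bounded by Lemma \ref{scale}, and the left side absorbs them. Every interior trade thus satisfies
\[
2\kappa\le E^Q_i\Big[C\one_{\{|h_{i+1}|>\e_0\}}+4K\big((\Delta X_i)^2+2\bar p_i\Delta X_i+\bar p_{i+1}^2-\bar p_i^2\big)\Big].
\]
Sum over the interior $i\le n$ with $\tau_i\ge\tau$, and apply $E^Q_\tau$.

These indices form at most $1+N'_\tau$ blocks of consecutive integers. So the terms $\bar p_{i+1}^2-\bar p_i^2$ add up to at most $L^2(1+N'_\tau)$. The indicators add up to at most $N'_\tau$. The sums of $(\Delta X_i)^2$ and of $\bar p_i\Delta X_i$ have bounded $q$-th moments under $P_\tau$, by Burkholder's inequality and \eqref{int}. They therefore have bounded first moments under $Q_\tau$.

Letting $n\to\infty$ gives $E^Q_\tau N_\tau\le C$. By \eqref{energy}, $E^Q_0e^{2\lambda N_0}\le2$ for a constant $\lambda>0$. Finally, conditioning at time $\tau=0$,
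\[
(E_\tau e^{\lambda N_0})^2\le E_\tau[\xi_\tau e^{2\lambda N_0}]\,E_\tau\xi_\tau^{-1}\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The strategies $Z^n$ of Proposition \ref{compact}(i) are locally optimal, and by Lemma \ref{trunc} they form a maximizing sequence. Propositions \ref{PA}--\ref{PC}, applied to each stock, show that $N(Z^n)$ is bounded in probability. Proposition \ref{compact}(ii) then gives an optimal strategy. Every optimal strategy is locally optimal, so \eqref{expN} follows from Propositions \ref{PB} and \ref{PC} and H\"older's inequality.
\end{proof}

\section{Sharpness of the Conditions}

Let $d=1$. Passing to $(-X,-Z,c(-\,\cdot))$ if necessary, we assume that the relevant condition fails on the side of sales. By (H3), $c(h)\ge c_*|h|$ for some $c_*>0$. Put $\beta=\frac14\min\{1,c_*,KT\}$ and $t_k=(1-2^{-k})T/2$.

\subsection{A liquidation problem}
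Let $P$ charge every point of $\Omega=\{1,2,\dots,\infty\}$, and let $\cF_t=\sigma(\{k\}:t_k\le t)$. Choose $a_k\in[0,\beta2^{-k}]$ and $r_k\in[0,2\beta]$, with $r_\infty=0$. In scenario $k$ the price falls linearly by $a_j$ on $[t_{j-1},t_j]$, for each finite $j\le k$. It then stays constant until $T/2$, and rises linearly by $r_k$ on $[T/2,T]$. This price satisfies (H1), and its total variation is at most $c_*$.

For $z>0$, let $\cX$ be the set of sequences $z=x_0\ge x_1\ge\dots\ge0$. Write $h_j=x_{j-1}-x_j$ and $x_\infty=\lim_jx_j$, and define
\[
y_k(x):=y-\sum_{j\le k}[c(-h_j)+a_jx_j]-c(-x_k)+r_kx_k,\qquad
\cJ(x):=\sum_{k\le\infty}P(k)\,U(y_k(x)).
\]

\begin{lem}\label{reduce}
If $x\in\cX$ is eventually constant, then $\cJ(x)=J(Z)$ for some $Z\in\cZ$. Conversely, if $Z\in\cZ$ makes $n$ trades in scenario $\infty$, then $J(Z)\le\cJ(x)$ for some $x\in\cX$ with at most $n$ nonzero $h_j$.
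\end{lem}

\begin{proof}
For the first claim, sell $h_j$ at $t_{j-1}$ in the scenarios $k\ge j$, and sell the remainder at $T$.

For the second, let $\Pi$ be the total volume bought by $Z$, and let $\tilde Z_t=(z\wedge\inf_{s\le t}Z_s)^+$. Since $Z_T=0$, we have $|\tilde Z-Z|\le\Pi$. Each trade of $\tilde Z$ is a sale no larger than the simultaneous sale of $Z$. Thus $\tilde Z$ saves at least $c_*\Pi$ in costs, and loses at most $c_*\Pi$ in gains.

Let $x_j=\tilde Z_{t_j-}$, which is the same in all scenarios $k\ge j$. In these scenarios the gain on $[t_{j-1},t_j)$ is at most $-a_jx_j$, and by subadditivity the cost is at least $c(-h_j)$. From $t_k$ on in scenario $k$, the gain is at most $r_kx_k$ and the cost is at least $c(-x_k)$.
\end{proof}

Suppose now that $\ell:=\lim_{h\downarrow0}c(-h)/h$ is finite. On $[0,2\e_0]$ write $c(-h)=\ell h-\phi(h)$. Then $\phi$ is convex and $\phi(0)=\phi'(0+)=0$, where $\phi'$ denotes the right derivative. We treat two cases together:
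\[
\text{Case I: }\ \zeta(h):=\sqrt{\phi'(h)};\qquad
\text{Case II, when }\phi''(0+)=0:\ \ \zeta(h):=\sup_{(0,h]}\phi'' .
\]
Given $\eta>0$ and any sufficiently small $z\le1$, choose a positive sequence $x^*\in\cX$ such that, with $x^*_{-1}=z$,
\begin{equation}\label{target}
x^*_j\le x^*_{j-1}/2,\qquad\phi'(x^*_{j-1})\le\beta2^{-j-1},\qquad\zeta(x^*_{j-2})\le\eta4^{-j}\qquad(j\ge1).
\end{equation}
By avoiding countably many values at each step, we also make $\phi'$ continuous at every point of the compact set $\mathcal E=\{0\}\cup\{x^*_j,h^*_j:j\ge1\}$.

There is a concave nondecreasing $\omega:[0,\infty)\to[0,1]$, positive off $0$ and with $\omega(0+)=0$, such that
\begin{equation}\label{mod}
|\phi'(v)-\phi'(u)|\le\zeta(u\vee v)\,\omega(|v-u|),\qquad u\in\mathcal E,\ v\in[0,z].
\end{equation}
In Case II take $\omega(r)=r\wedge1$. In Case I, let $\omega(r)^2$ dominate the supremum of the left side over $|v-u|\le r$. This supremum is at most $1$, and by compactness it tends to $0$ with $r$. As the left side is also at most $\phi'(u\vee v)$, \eqref{mod} follows.

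Put $g(w)=\int_0^{|w|}\omega$, $s_j=\phi'(h^*_j)$ and
\[
a_j:=\beta2^{-j}+s_{j+1}-s_j,\qquad r_j:=\beta+a_j+s_j-\phi'(x^*_j).
\]
Since $h^*_j\ge x^*_j\ge h^*_{j+1}$, these numbers lie in the required ranges. Let $w_k=y_k(x^*)$, and define the probability weights
\[
\pi_k=2^{-k}\prod_{j\le k}(1+2^{-j})^{-1},\qquad\pi_\infty=\prod_{j\ge1}(1+2^{-j})^{-1}.
\]
For $x\in\cX$, write $\Delta_j=x_j-x^*_j$ and
\[
B(u,v)=\phi(v)-\phi(u)-\phi'(u)(v-u),\qquad R_k=\sum_{j\le k}B(h^*_j,h_j)+B(x^*_k,x_k).
\]
The following lemma is proved in Section 7.

\begin{lem}\label{calib}
{\rm(i)} For all $k\le\infty$, we have $0\le R_k\le8\eta\sum_j4^{-j}g(\Delta_j)$.

{\rm(ii)} Let $\gamma>0$, and let $\eta$ be small enough in terms of $\beta$ and $\gamma$. Suppose that, for all $k\le\infty$ and $w\in y_k(\cX)$,
\begin{equation}\label{pin}
U(w)\le U(w_k)+U'(w_k)\big[w-w_k-\gamma2^{-k}g(w-w_k)\big].
\end{equation}
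If $P(k)$ is proportional to $\pi_k/U'(w_k)$, then $x^*$ is the only maximizer of $\cJ$ on $\cX$.
\end{lem}

In the situation of (ii) there is no optimal strategy. Indeed, $x^*$ is not eventually constant, so Lemma \ref{reduce} gives $J(Z)<\cJ(x^*)$ for every $Z\in\cZ$. On the other hand, the values of $\cJ$ at the truncations $(x^*_j\one_{\{j\le n\}})_j$ tend to $\cJ(x^*)$.

\subsection{Proof of Theorem \ref{sharp}}

(i) Use Case I and
\[
U(w)=2w-\sum_{k<\infty}2^{-k}g(w-w_k).
\]
This function is concave and $C^1$, with $1\le U'\le3$. As $U+2^{-k}g(\cdot-w_k)$ is concave, \eqref{pin} holds with $\gamma=1/3$.

\medskip\noindent
(ii) Carry out the construction in (i) with $\phi=0$, $x^*_j=2^{-j}$ and the wealth functions
\[
y^0_k(x)=r_kx_k-\sum_{j\le k}a_jx_j,\qquad x_0=1 .
\]
This fixes a market, a utility $U$ and a payoff $\cJ^0$, which is continuous in the product topology. The set $\cX_n$ of sequences with $x_0=1$ and at most $n$ nonzero $h_j$ is compact and does not contain $x^*$. Hence some truncation $x'$ of $x^*$ satisfies $\cJ^0(x')>\max_{\cX_n}\cJ^0$.

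Now use this market with the true cost $c$, a small position $z>0$, wealth $y=c(-z)$ and utility $zU(\cdot/z)$. For eventually constant $x$ with $x_0=1$,
\[
y_k(zx)/z=y^0_k(x)-\sum_v[c(-zv)-vc(-z)]/z,
\]
where $v$ runs over the nonzero numbers among $h_j$ ($j\le k$) and $x_k$. By concavity each summand lies in $[0,\psi(-z)/z]$. By \eqref{psi}, we can choose $z$ to make this bound arbitrarily small. Then $zx'$ is strictly better than every $zx$ with $x\in\cX_n$.

By Lemma \ref{reduce}, an optimal strategy must make more than $n$ trades in scenario $\infty$. So it has $EN>nP(\infty)$, and $P(\infty)>0$ does not depend on $n$.

\medskip\noindent
(iii) Use Case II. If $U$ is $C^2$ near $y$ and $U''(y)<0$, choose $\gamma>0$ and a compact interval around $y$ on which $U''\le-\gamma\max U'$. For small $z$ this interval contains all $y_k(x)$. Since $g(w)\le w^2/2$, \eqref{pin} holds. This proves the second assertion, for every sufficiently small $z>0$.

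For the first, split $[t_{k-1},t_k]$ into halves of length $l_k=2^{-k}T/4$. On the first half let $b=0$ and $\sigma=1$. On the second let $\sigma=0$ and $b=b_k/l_k$, where
\[
b_k=l_kx^*_k+s_k-s_{k+1}\in[0,\beta2^{-k}]
\]
for small $z$. After $T/2$ let $b=\sigma=0$. As in \cite{SST}, Girsanov's theorem gives $J(Z)=-e^{-y}E^Ze^{-F(Z)}$ for an equivalent probability $P^Z$, where
\[
F(Z)=\int_0^T\big(bZ-\tfrac12\sigma^2Z^2\big)dt-\sum_tc(Z_t-Z_{t-}).
\]
Replacing $Z$ by the process $\tilde Z$ from Lemma \ref{reduce} does not lower $F$, because also $|\tilde Z|\le|Z|$. Let $x_k$ be the value of $\tilde Z$ at the midpoint of $[t_{k-1},t_k]$. On every path,
\[
F(Z)\le f(x):=\sum_k\big[b_kx_k-\tfrac12l_kx_k^2-c(-h_k)\big]-c(-x_\infty).
\]
The choice of $b_k$ gives $f(x)-f(x^*)=R_\infty-\sum_kl_kg(\Delta_k)$. If $\eta<T/32$, Lemma \ref{calib}(i) makes this negative for $x\ne x^*$. Hence $J(Z)<-e^{-y-f(x^*)}$ for every $Z\in\cZ$. The deterministic truncations of $x^*$ approach this bound.

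\medskip\noindent
(iv) Let $c_0=1/100$, $z=1$ and $y=3c_0-1$. Let $U(w)=w$ for $w\ge0$, and $U(w)=3w+1-e^w$ for $w<0$. Then $1\le U'\le3$ and $U(w)+U(-w)\le-|w|$. Let $\mathcal C$ be the class of continuous even costs that have finitely many linear pieces, are concave on $[0,2]$, and equal $h+c_0$ on $[\frac12,2]$.

\emph{Step 1. For each $c\in\mathcal C$ there is a market in which these data have no optimal strategy.} By (iii), there are $a\in(0,\frac14]$ and a market on $[1,2]$ in which the value $v$, from wealth $2c_0-2$ and position $a$, is not attained. Let the price fall linearly by $1$ on $[0,1]$, with no information arriving before time $1$. At time $1$, one of three continuations is announced. With probability $\alpha$ it is the market just described. Otherwise, with equal probabilities, the price rises linearly by $4-a$ or falls linearly by $4+a$.

Let $x$ be the lowest position of a strategy on $[0,1)$. By subadditivity it is no worse to hold $x$ throughout $[0,1)$. This changes wealth by $-c(1-x)-x$. In the rising continuation, the best further change is
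\[
\max_{x^+\le u\le1}\,[(4-a)u-c(u-x)-c(u)].
\]
The expression is convex in $u$, and for $|x|\le\frac12$ it is largest at $u=1$. The falling continuation is analogous. So for $|x|\le\frac12$ the best terminal wealths in these two continuations are $x-a$ and $a-x$. For other $x$ they exceed these values by at most $3c_0$, since $c(h)\ge|h|$. In all cases the two utilities add up to at most $-|x-a|/4$, with equality at $x=a$.

In the remaining continuation, subadditivity bounds the value by $v+3[|x-a|+c(x-a)]$. As $c$ is Lipschitz, for small $\alpha>0$ the overall value is $\alpha v$. It could be attained only with $x=a$ and a strategy attaining $v$. So it is not attained.

\emph{Step 2. Stability.} Fix $c\in\mathcal C$, its market from Step 1, and $n$. There is $\delta>0$ such that, for every cost $\tilde c$ with $c\le\tilde c\le c+\delta$, all optimal strategies have $EN>n$. Indeed, a strategy optimal for $\tilde c$ has $c$-payoff at least $V^k-3\delta(k+1)$, for every $k$. If the claim failed, we would obtain a maximizing sequence for $c$ with $EN\le n$. By Proposition \ref{compact}(ii), this contradicts Step 1.

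\emph{Step 3. Mixing.} Construct $c^1\le c^2\le\cdots$ in $\mathcal C$ as follows. Given $c^k$, take $\delta_k$ from Step 2 with $n=2^k$. Insert a vertex very close to the origin on each side, so that $c^{k+1}$ has slope at least $k$ at $0+$ and
\[
c^{k+1}\le c^k+2^{-k}\min_{j\le k}\delta_j .
\]
The limit $c$ satisfies (H3) and (H4a), and $c^k\le c\le c^k+\delta_k$ for all $k$. Select the market of $c^k$ with probability $2^{-k}$, and reveal $k$ at time $0$. An optimal strategy is optimal in each of these markets. Hence $EN\ge\sum_k2^{-k}2^k=\infty$. \qed

\section{Some Technical Proofs}

\subsection{Proof of Proposition \ref{compact}}
\emph{Step 1. Randomized strategies.} Let $S$ be the compact metrizable space of sequences $s=(t_k,z_k)_{k\ge1}$ with $0\le t_1\le t_2\le\dots\le T$ and $z_k\in[-M,M]^d$. Put $n(s)=\#\{k:t_k<T\}$. The sets $S_n=\{n(s)\le n\}$ are closed. If $n(s)<\infty$, let $Z^s$ equal $z_k$ on $[t_k,t_{k+1})$ and $0$ at $T$, where $(t_0,z_0)=(0,z)$.

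Let $G(\omega,s)$ be the utility of the terminal wealth of $Z^s$. On $S_n$ the trading gain is continuous in $s$. The cost is lower semicontinuous, because $\mathbf c$ is lower semicontinuous and merging trades does not raise their cost. So $G(\omega,\cdot)$ is upper semicontinuous on $S_n$.

We use two standard facts about Young measures \cite{CRV}. The probability kernels $\mu=(\mu_\omega)$ from $\Omega$ to $S$ form a weak$^*$ compact subset of the dual of $L^1(\Omega;C(S))$. Moreover, $\mu\mapsto E\mu(f)$ is upper semicontinuous if $f(\omega,s)$ is measurable, bounded above, and upper semicontinuous in $s$.

Let $\cR$ consist of the kernels such that, for all $t$ and $k$, $\mu(f)$ is $\cF_t$-measurable whenever
\begin{equation}\label{test}
f=\varphi(t_1,z_1,\dots,t_k,z_k)\one_{\{t_k\le t\}},\qquad\varphi\text{ bounded and Borel.}
\end{equation}
By right-continuity of the filtration, it is equivalent to test continuous functions of the first $k$ pairs that vanish for $t_k\ge t$. So $\cR$ is convex and compact. Every $Z\in\cZ$ defines a Dirac kernel in $\cR$. Conversely, a Dirac kernel in $\cR$ with $n(s)<\infty$ a.s.\ defines an element of $\cZ$.

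Given $\mu\in\cR$, equip $\Omega\times S$ with $P(d\omega)\mu_\omega(ds)$ and the usual augmentation of the filtration generated by $\cF_t$ and the functions \eqref{test}. These functions are closed under products, so a monotone class argument shows that continuous martingales remain martingales. Hence (H1) holds on this extension. If $n(s)<\infty$ a.s., then $Z^s$ is admissible there, with payoff $J(\mu):=E\mu(G)$. In particular, $E\mu((G^+)^2)$ is bounded uniformly over such $\mu$.

\emph{Step 2. Extreme points of $\cR$ are Dirac kernels.} Let $\mu$ be extreme. Suppose inductively that the first $k-1$ pairs are $\mu_\omega$-a.s.\ constant, for almost every $\omega$.

Let $H(\omega,t_k,z_k)$ satisfy $|H|\le1$ and $\mu_\omega(H)=0$, with $H\one_{\{t_k\le t\}}$ measurable for $\cF_t\otimes\mathcal B(S)$ for every $t$. Then $(1\pm H)\mu\in\cR$. Indeed, for indices below $k$ the integrals of \eqref{test} are unchanged, and for the other indices they remain $\cF_t$-measurable. Extremality forces $H=0$ almost everywhere.

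First take $H=F(t_k)+F(t_k-)-1$, where $F(t)=\mu_\omega(t_k\le t)$. Then $F(t)^2-F(t)=\mu_\omega(H\one_{\{t_k\le t\}})=0$ for all $t$. So $t_k$ is $\mu_\omega$-a.s.\ constant, and its value is a stopping time. Now $H=(z^j_k-\mu_\omega(z^j_k))/(2M)$ is allowed, and shows that $z_k$ is constant too. This completes the induction.

\emph{Step 3. Maximization.} Let $\chi:\{0,1,\dots\}\to[0,\infty)$ be nondecreasing and unbounded, with $\chi(\infty)=\infty$. Put $\Lambda(\mu)=E\mu(\chi(n(\cdot)))$. This functional is affine and lower semicontinuous.

We claim that $J$ is upper semicontinuous on each set $\{\Lambda\le a\}$. Let $G'$ be $G$ truncated to $[-l,l']$. Then $E\mu((G'+l)\one_{S_n})$ is upper semicontinuous, and converges uniformly on $\{\Lambda\le a\}$ as $n\to\infty$. The limit $l'\to\infty$ is uniform by the $L^2$ bound, and the limit $l\to\infty$ is decreasing. This proves the claim.

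The kernels in $\cR$ carried by $S_n$ form a compact face of $\cR$, and so do the maximizers of $J$ among them. By the Krein--Milman theorem and Step 2, one maximizer is a Dirac kernel. This proves (i), and shows that $J\le V^n$ on this face.

Now let $n(s)<\infty$ a.s.\ under $\mu\in\cR$. The truncated strategy $Z^s\one_{[0,t_n)}$ corresponds to the image of $\mu$ under
\[
s\mapsto\big((t_1,z_1),\dots,(t_{n-1},z_{n-1}),(t_n,0),(T,0),\dots\big).
\]
This image lies in $\cR$ and is carried by $S_n$. Lemma \ref{trunc}, applied on the extension, gives $J(\mu)\le V$.

Under the hypothesis of (ii), we can choose $\chi$ so that $\Lambda$ is bounded along the maximizing sequence. A cluster point then has $J=V$ and $\Lambda<\infty$. Among all such kernels, those with the least $\Lambda$ form a nonempty compact face of $\cR$. An extreme point of this face is an optimal strategy. \qed

\subsection{Proof of Lemma \ref{moments}}
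Let $f(r)=[U(Y_\tau+r)-U(Y_\tau)]/U'(Y_\tau)$, $\Delta=Y_T-Y_\tau$ and $I=\int_\tau^TZ\cdot dX$, so that $\Delta\le I$. By (H2),
\[
-e^{K|r|}\le f(r)\le Kr^+-K^{-1}r^-,\qquad K^{-1}e^{-Kr^+}\le f'(r)\le C(1+f(r)^-).
\]
For $r\le-1$, the last inequality follows from $f(r)^-\ge\int_r^{r+1}f'$. Since $\xi_\tau=f'(\Delta)$, \eqref{int} gives $E_\tau\xi_\tau^{-1}\le C$.

Apply \eqref{cond} to the variation that holds $Z_\tau$ until $T$. This gives $E_\tau f(\Delta)\ge-C$. As $f(\Delta)^+\le KI^+$, we get $E_\tau f(\Delta)^-\le C$. Hence $E_\tau\xi_\tau\le C$ and $E_\tau\Delta^-\le C$. Since $\Gamma_\tau\le\bar c+|I|+\Delta^-$, the bound on $\Gamma_\tau$ follows from \eqref{energy}.

It remains to improve the integrability of $\xi_\tau$, for which we follow \cite{Geh}. The function $v(w)=U(w+1)-U(w)$ is continuous and comparable to $U'$. So $\xi:=v(Y_T)/v(Y_\tau)$ is comparable to $\xi_\tau$. For $a\ge1$, let $\rho=\inf\{t\ge\tau:v(Y_t)>av(Y_\tau)\}$. The jumps of $Y$ are bounded, so $a\le v(Y_\rho)/v(Y_\tau)\le Ca$ on $\{\rho\le T\}$. Using first $E_\rho\xi_\rho\le C$ and then $E_\rho\xi_\rho^{-1}\le C$, we obtain
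\[
E_\tau[\xi\one_{\{\xi>a\}}]\le Ca\,P_\tau(\rho\le T)\le Ca\,P_\tau(C\xi>a).
\]
For $0<\delta\le1$, the finite quantity $A_n=E_\tau[\xi(\xi\wedge n)^\delta]$ therefore satisfies
\[
A_n\le E_\tau\xi+\delta\int_1^na^{\delta-1}E_\tau[\xi\one_{\{\xi>a\}}]\,da
\le C+C\delta\int_0^na^\delta P_\tau(C\xi>a)\,da\le C+C\delta A_n .
\]
Choose $\delta$ with $C\delta\le\frac12$, let $n\to\infty$, and put $q=1+1/\delta$. \qed

\subsection{Proof of Lemma \ref{calib}}
The function $g$ is even and convex, and is superadditive on $[0,\infty)$. It satisfies $g(w)\le|w|$ and $g(aw)\le a^2g(w)$ for $a\ge1$. Hence $g(u+v)\le2g(u)+2g(v)$. Integrating \eqref{mod} gives $0\le B(u,v)\le\zeta(u\vee v)g(v-u)$ for $u\in\mathcal E$.

\medskip\noindent
(i) List the sales in scenario $k$ as $v_j=h_j$ for $j\le k$, and $v_{k+1}=x_k$. If $k=\infty$, the last one is $v_\infty=x_\infty$, which we omit if it vanishes. Let $u_j$ be the corresponding sales for $x^*$. Then $R_k=\sum_jB(u_j,v_j)$ and $u_j\le x^*_{j-1}$.

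For finite $j$ we have $|v_j-u_j|\le|\Delta_{j-1}|+|\Delta_j|$. By \eqref{target}, the terms with $v_j\le x^*_{j-2}$ therefore add up to at most $4\eta\sum_j4^{-j}g(\Delta_j)$.

Every other term has $u_j\le v_j$, and $x^*_{i-1}<v_j\le x^*_{i-2}$ for a unique $i$ with $2\le i<j$. Group these terms by $i$. The $v_j$ in group $i$ add up to at most $x_i$. If the group is nonempty, then $x_i>x^*_{i-1}\ge2x^*_i$, so $x_i\le2\Delta_i$. By superadditivity, the group contributes at most
\[
\zeta(x^*_{i-2})\,g(2\Delta_i)\le4\eta4^{-i}g(\Delta_i).
\]
Summing over $i$ proves (i).

\medskip\noindent
(ii) Put $D_k=y_k(x)-w_k$, $R=\sup_kR_k<\infty$ and $\Sigma=\sum_{k<\infty}4^{-k}g(D_k)$. Summation by parts and the definitions of $a_j$ and $r_j$ give
\begin{equation}\label{lin}
D_k=\beta\Big(\Delta_k\one_{\{k<\infty\}}-\sum_{j<k}2^{-j}\Delta_j\Big)+R_k .
\end{equation}
By the discrete Gronwall inequality, $|\Delta_k|\le3\beta^{-1}(\max_{j\le k}|D_j|+R)$ for finite $k$. Hence
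\[
\sum_k4^{-k}g(\Delta_k)\le\beta^{-2}(24\Sigma+6R).
\]
Together with (i), this gives $R\le\gamma\Sigma/6$ once $\eta$ is small in terms of $\beta$ and $\gamma$. In particular, $\Sigma=0$ only if $x=x^*$.

The weights satisfy $\pi_j=2^{-j}\sum_{j<k\le\infty}\pi_k\ge2^{-j}/3$. So the linear terms in \eqref{lin} have mean zero under $\pi$. By \eqref{pin}, $\cJ(x)-\cJ(x^*)$ is at most a positive multiple of
\[
\sum_{k\le\infty}\pi_kD_k-\gamma\sum_{k<\infty}\pi_k2^{-k}g(D_k)\le R-\gamma\Sigma/3\le-\gamma\Sigma/6 .
\]
This is negative unless $x=x^*$. \qed

\end{document}
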